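\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Complementarity of single-particle and many-body coherence in an interacting Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fermi gas can be coherent in two senses: its atoms can interfere individually, or they can order collectively as pairs and particle-hole pairs. How much of one kind of coherence can coexist with the other? Both leave marks on the images of a ring of fermions expanding with a central reference, but their relation in this protocol has been described only qualitatively. Here we prove that they obey $\mathcal C_1+\mathcal C_2\le1$. The first term is the normalized power of the single-particle fringes. The second is the weight per atom of all collective modes, with pairing, magnetic and density order counted together. The relation holds for any particle number, interaction, flux and temperature, and its constants are optimal. Exact eigenstates of the Hubbard ring saturate it up to $1/N$. It follows that the BCS formula for the condensate fraction, evaluated with the true momentum distribution, is asymptotically an upper bound for every state. Both terms are fixed by density correlations at a single expansion time.
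\end{abstract}

\maketitle

Interference fringes are the most direct evidence of phase coherence. In a Bose condensate, the phase that produces them also describes the collective order. A ring-shaped condensate overlapped with a central reference therefore gives a spiral from which its circulation can be read \cite{Eckel,Corman}.

For fermions the two notions separate, because no orbital can be macroscopically occupied. Collective order is carried by pairs \cite{Yang62} or particle-hole pairs \cite{Kohn,Safaei}, and is probed by noise correlations \cite{Altman}. Both notions can now be explored in ultracold fermionic rings \cite{Cai,DelPace}. Pecci, Naldesi, Minguzzi and Amico proposed to study them with one expansion protocol \cite{Pecci}. For a Hubbard ring they found spirals cut by $N_\uparrow-1$ dislocations, which fade as the interaction grows, and long-time noise patterns that they related to pairing and magnetic correlations. Their interacting results are numerical, for up to 14 atoms. Later work treated SU($N$) fermions \cite{ChetcutiSUN}, the nodes of the wave-function \cite{ChetcutiZeros} and mixtures \cite{ChetcutiMix}.

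These studies leave open how much one coherence constrains the other. General bounds on the pair density matrix give only a partial answer. Yang's bound \cite{Yang62} and recent refinements and extensions \cite{Chr25,Fano} are expressed through the number of particles or orbitals, or the shape of the pair. The estimates of Refs.~\cite{Bach,GrafSolovej,Chr24,Haug} do involve the one-body density matrix, but through a square root. As we shall see, this loses the scale of the effect.

In this paper we prove a sharp trade-off: the total weight of all collective modes never exceeds the power missing from the single-particle fringes. It is a many-fermion counterpart of the complementarity between one- and two-particle visibilities known for two particles \cite{Jaeger}. All results are analytic, and the proofs are given in the Supplemental Material (SM).

\paragraph*{Model.}
We take the setting of Ref.~\cite{Pecci}, a ring of $N_s$ sites with Hamiltonian
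\begin{equation}
H=-J\sum_{j,\alpha}\big(e^{i\tilde\Omega}c^\dagger_{j\alpha}c_{j+1\alpha}+{\rm H.c.}\big)+U\sum_jn_{j\uparrow}n_{j\downarrow},
\label{H}
\end{equation}
where $\alpha=\uparrow,\downarrow$ and $\tilde\Omega$ is the flux per bond. The state of the ring may be pure or mixed, and need not be in equilibrium. We only assume that it commutes with the particle number of each spin, and we call $N$ the mean total number. A separate site at the centre holds one atom of each spin. After a free expansion for a time $t$, one records the coincidences
\begin{equation}
G_{\alpha\beta}(\mathbf r,\mathbf r')=\langle\Psi^\dagger_\alpha(\mathbf r)\Psi^\dagger_\beta(\mathbf r')\Psi_\beta(\mathbf r')\Psi_\alpha(\mathbf r)\rangle_t .
\label{G}
\end{equation}

The ring-centre part of $G$ is the spiral interferogram. Its fringe amplitudes are the elements $\langle c^\dagger_{i\alpha}c_{j\alpha}\rangle$ of the one-body density matrix $\gamma$. We quantify single-particle coherence by their power,
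\begin{equation}
\mathcal C_1=\frac1N\sum_{\alpha,i,j}|\langle c^\dagger_{i\alpha}c_{j\alpha}\rangle|^2=\frac{\Tr\gamma^2}{N}.
\label{C1}
\end{equation}
It equals one for a Slater determinant and is smaller otherwise.

To quantify many-body coherence we consider all operators $X$ that are bilinear in $c$ and $c^\dagger$, with their constant part removed. They include every pair field, spin wave and density wave. We equip them with the scalar product $4\langle X^\dagger Y\rangle_\infty$, where $\langle\cdot\rangle_\infty$ is the normalized trace on Fock space. With this choice $c_1c_2$, $c_1^\dagger c_2$ and $n_1-\frac12$ have unit norm. The fluctuation
\begin{equation}
V(X)=\tfrac12\langle\delta X^\dagger\delta X+\delta X\,\delta X^\dagger\rangle,\quad\delta X=X-\langle X\rangle,
\label{V}
\end{equation}
is a quadratic form, whose eigenvalues we call $\lambda_a$. In a Slater determinant $\lambda_a\le1/2$. Long-range order gives an eigenvalue of order $N$, and quasi-long-range order gives one that grows as a smaller power of $N$. We define
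\begin{equation}
\mathcal C_2=\frac1N\sum_a(\lambda_a-1)_+ ,\qquad x_+=\max(x,0).
\label{C2}
\end{equation}
A pair condensate contributes twice, through its field and the adjoint, so that $\mathcal C_2$ counts condensed atoms. Fragmented condensates and quasi-condensates contribute through all their modes above threshold.

Both quantities are accessible in this protocol. In the Gaussian approximation for the site orbitals, and at any single time $0<t<\infty$, linear filters applied to Eq.~(\ref{G}) return $\gamma$ from the ring-centre terms. The ring-ring terms then give the rest of $V$ (SM, Sec.~V).

\paragraph*{Fringes versus fluctuations.}
Our main result is the following. \emph{Every fermionic state that commutes with the particle number satisfies}
\begin{equation}
\sum_a(\lambda_a-1)_+\le D,\qquad D=\Tr\gamma(1-\gamma).
\label{main}
\end{equation}
\emph{Since $D=N(1-\mathcal C_1)$, this is equivalent to}
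\begin{equation}
\mathcal C_1+\mathcal C_2\le1 .
\label{comp}
\end{equation}
The Hamiltonian plays no role in the proof. The relation therefore holds for every $U$, flux and temperature, and also for other geometries and spin multiplicities.

A mean-field picture suggests why it should be true. The sum of $\langle X\rangle^2$ over an orthonormal Hermitian basis takes the same value in all pure Hartree-Fock-Bogoliubov states. If we average such states over a broken symmetry, whatever is lost from the mean values reappears as variance. A general state is not such an average, and different order parameters do not commute. The content of Eq.~(\ref{main}) is that all these effects cost at most one unit per mode, however many modes there are.

Nothing similar holds for bosons. In an ideal condensate the one-body and two-body eigenvalues reach their largest possible values together.

The constants in Eq.~(\ref{main}) cannot be improved (SM, Sec.~III). First, choose any spin-balanced momentum distribution. Every value of $N\mathcal C_2$ between $0$ and $D-2$ is then attained by a state with that distribution. Up to $2/N$, Eq.~(\ref{comp}) thus describes the whole range of many-body coherence that the fringes allow. Second, the inequality becomes false if the threshold $1$ in $(\lambda_a-1)_+$ is replaced by any smaller number.

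\paragraph*{Attractive vs.\ repulsive interactions.}
Attraction favours pairing. Let $\Lambda_0\ge\Lambda_1\ge\dots$ be the eigenvalues of the pair density matrix, normalized so that Yang's bound reads $\Lambda_0\le N/2$. Equation~(\ref{main}) gives (SM, Sec.~IV)
\begin{equation}
\sum_r\Big(\Lambda_r-\frac32\Big)_+\le\frac D2,\qquad\frac{2\Lambda_0}{N}\le1-\mathcal C_1+\frac3N .
\label{yang}
\end{equation}
This is stronger than $\Lambda_0\le N/2$ as soon as $\Tr\gamma^2>3$.

The closest earlier result that we know is Christiansen's Hilbert-Schmidt estimate for the connected two-body density matrix \cite{Chr24}. In our normalization it implies $\Lambda_0\le1+\frac12\sqrt{5ND}$. For large $N$ this bounds the condensate fraction by $\sqrt{5(1-\mathcal C_1)}$, which is informative only for $\mathcal C_1>4/5$. Equation~(\ref{yang}) replaces it by the optimal value $1-\mathcal C_1$.

BCS theory predicts $\Lambda_0\simeq\sum_\ell n_\ell(1-n_\ell)$, where $n_\ell$ is the momentum distribution of one spin \cite{Salasnich}. By Eq.~(\ref{yang}), the same expression with the exact $n_\ell$ is an upper bound up to the constant $3/2$, throughout the BCS-BEC crossover.

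Repulsion favours magnetic correlations, and these draw on the same $D$. For each lattice momentum $q$, introduce the unit-norm operators
\begin{align}
b_q&=N_s^{-1/2}\sum_je^{-iqj}c_{j\downarrow}c_{j\uparrow},\nonumber\\
\rho_q&=(2N_s)^{-1/2}\sum_je^{-iqj}(n_{j\uparrow}+n_{j\downarrow}-1),\nonumber\\
s^\kappa_q&=(2N_s)^{-1/2}\sum_{j,\alpha,\beta}e^{-iqj}c^\dagger_{j\alpha}\tau^\kappa_{\alpha\beta}c_{j\beta},
\label{modes}
\end{align}
with $\tau^\kappa$ the Pauli matrices. Their structure factors $P_q=V(b_q)$, $R_q=V(\rho_q)$ and $S^\kappa_q=V(s^\kappa_q)$ obey
\begin{multline}
\sum_q\Big[2(P_q-1)_++(R_q-1)_++\sum_\kappa(S_q^\kappa-1)_+\Big]\\
\le\sum_{\ell,\alpha}n_{\ell\alpha}(1-n_{\ell\alpha}).
\label{sf}
\end{multline}
Superfluid, density and magnetic peaks are therefore limited jointly by the smearing of the Fermi edge. A trade-off between pair and exciton condensation was studied in Ref.~\cite{Sager}. Here it holds for arbitrary states and is tied to the single-particle fringes.

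The Hamiltonian (\ref{H}) has exact eigenstates that nearly exhaust the bound in each channel. Yang's $\eta$-pairing states \cite{Yang89}, which exist for even $N_s$ at zero flux, have $N\mathcal C_2\ge D-1$. So do the fully magnetized states with $N_\uparrow=N_\downarrow$ and a definite set of occupied momenta, at any flux.

\paragraph*{Dislocations and noise.}
We can now make precise the two signatures used in Ref.~\cite{Pecci}. The number of dislocations alone does not measure coherence. At half filling, the equilibrium fringe amplitude keeps the $N_\uparrow-1$ zeros of the ideal gas for every $U$, flux and temperature. What matters is the power in the lobes between the zeros. Consider the window that extends $p$ dislocation spacings on each side of a reference site. Suppose that the fringe power in this window, averaged over the reference site, is $\eta$ times that of the ideal gas. Then (SM, Sec.~VI)
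\begin{equation}
\mathcal C_2\le1-\eta+\frac{\eta}{2p}.
\label{disl}
\end{equation}
Bright lobes between many dislocations thus exclude strong collective order of any bilinear type. Conversely, such order forces the lobes to fade.

An anti-diagonal ridge in $\langle n_{\ell\uparrow}n_{\ell'\downarrow}\rangle$ does not by itself certify order. The states that sweep $0\le N\mathcal C_2\le D-2$ can be chosen to share the entire joint distribution of the occupations $n_{\ell\alpha}$. They then have the same ridge and the same visibility. A positive value of the left side of Eq.~(\ref{sf}) is instead a rigorous lower bound on $N\mathcal C_2$. Pair, spin and density correlations therefore bound the many-body coherence from below, while the spirals bound it from above.

\paragraph*{Conclusions.}
We have shown that the single-particle and many-body coherence of a Fermi gas are complementary. One inequality with optimal constants covers all bilinear orders, and both of its sides can be obtained by expanding a ring with a central reference. Since $4D$ is the fermionic antiflatness of Ref.~\cite{Sierant}, the result is also a sharp lower bound on that quantity in terms of collective fluctuations.

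The inequality is one-sided, because heating reduces $\mathcal C_1$ without creating order. We do not claim that the ground states of the one-dimensional ring saturate it, and we have not addressed the positions of the flux steps found in Ref.~\cite{Pecci}. The read-out is exact for ideal images, but we have not estimated how it amplifies experimental noise.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

\section{General definitions and Majorana form}

We consider $K$ orbitals, with $K=2N_s$ for the ring. We write $c_\mu=(\psi_{2\mu-1}+i\psi_{2\mu})/\sqrt2$, where $\psi_j=\psi_j^\dagger$ and $\{\psi_j,\psi_k\}=\delta_{jk}$. For $v\in\mathbb C^{2K}$ we set $\psi(v)=\sum_jv_j\psi_j$, and $e_j$ denotes the standard basis.

The traceless Hermitian bilinears are
\begin{equation}
Q_A=\frac i2\sum_{j,k}A_{jk}\psi_j\psi_k ,
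\end{equation}
with $A$ real and antisymmetric. The scalar product of the main text is $(A,B)=\frac12\Tr A^TB$, and $\|A\|^2=(A,A)$. The anticommutation relations give
\begin{equation}
[Q_A,Q_B]=iQ_{[A,B]},\qquad
\sum_j\psi(Ee_j)\psi(Fe_j)=\tfrac12\Tr EF^T-iQ_{EF^T-FE^T},
\label{alg}
\end{equation}
where $E$ and $F$ are arbitrary real matrices. For real antisymmetric matrices we also have
\begin{equation}
([A,B],C)=(A,[B,C]),\qquad\|[A,B]\|^2\le2\Tr A^2B^2 .
\label{mat}
\end{equation}
The inequality is the triangle inequality for $AB-BA$ in the Hilbert-Schmidt norm.

Define the real antisymmetric matrix $m$ by $\langle\psi_j\psi_k\rangle=\frac12(\delta_{jk}+im_{jk})$. Then $\langle Q_A\rangle=-\frac12(A,m)$. For a state that commutes with the particle number, $m$ is block diagonal in the natural orbitals, with entries $\pm(1-2n_\mu)$. Hence
\begin{equation}
D=\tfrac18\big(2K-\Tr m^Tm\big).
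\label{Dm}
\end{equation}
With Eq.~(\ref{Dm}) as the definition of $D$, the proof below applies to any state, including states with anomalous averages.

The form (\ref{V}) is the complexification of the real symmetric form ${\rm Re}\langle\delta Q_A\,\delta Q_B\rangle$, so the two have the same eigenvalues. Let $A_a$ be real orthonormal eigenvectors, and put $q_a=Q_{A_a}-\langle Q_{A_a}\rangle$. For every real antisymmetric $B$,
\begin{equation}
\langle Q_B\,q_a\rangle=\lambda_a(B,A_a)-\tfrac i4([B,A_a],m).
\label{eig}
\end{equation}
The real part is the eigenvalue equation, and the imaginary part follows from the commutator in Eq.~(\ref{alg}).

\section{Proof of the complementarity relation}

The proof uses the positivity of a sum of squares of cubic operators. This device goes back to Bell \cite{Bell} and underlies Erdahl's conditions on density matrices \cite{Erdahl}. Christiansen combined it with linear operators adapted to $\gamma$ \cite{Chr24}. A spectral subspace of the pair density matrix is also used in Ref.~\cite{Fano}. The new steps are to treat all channels in one Lie algebra, and to weight the eigenmodes so that the error terms form a negative square.

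From now on $a$ and $b$ run only over eigenvalues larger than one. If there are none, Eq.~(\ref{main}) is just $D\ge0$. Set
\begin{equation}
p_a=A_aA_a^T=-A_a^2\ge0,\qquad h_{ab}=\Tr p_ap_b\ge0,\qquad g_a=\Tr m^Tm\,p_a\ge0,
\end{equation}
and note that $\Tr p_a=2$. For positive numbers $k_a$ and $x_a$, to be fixed later, define
\begin{equation}
y=1+\sum_ax_ap_a,\qquad
F_j=\sum_ak_a\,\psi(A_ae_j)\,q_a,\qquad
L_j=-\tfrac12\psi\big((m+iy)e_j\big).
\end{equation}
The matrix $y$ is real and symmetric. We start from
\begin{equation}
0\le\sum_j\big\langle(F_j+L_j)^\dagger(F_j+L_j)\big\rangle=I_1+I_2+I_3,
\label{sos}
\end{equation}
where $I_1=\sum_j\langle F_j^\dagger F_j\rangle$, $I_2=2\,{\rm Re}\sum_j\langle L_j^\dagger F_j\rangle$ and $I_3=\sum_j\langle L_j^\dagger L_j\rangle$.

\paragraph*{First term.}
Put $Z_{ab}=[q_a,q_b]=iQ_{[A_a,A_b]}$. Equation~(\ref{alg}) gives $\sum_j\psi(A_ae_j)\psi(A_be_j)=\delta_{ab}+Z_{ab}$. We use
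\[
q_aZ_{ab}q_b=q_aq_bZ_{ab}+q_a[Z_{ab},q_b].
\]
Since $Z_{ab}$ is antisymmetric in $a$ and $b$, the product $q_aq_b$ may be replaced by $Z_{ab}/2$ under the sum. Thus
\begin{equation}
\sum_jF_j^\dagger F_j=\sum_ak_a^2q_a^2-\frac12\sum_{a,b}k_ak_b\,Q_{[A_a,A_b]}^2-\sum_{a,b}k_ak_b\,q_a\,Q_{[[A_a,A_b],A_b]} .
\end{equation}
The second term is nonpositive. By Eqs.~(\ref{eig}) and (\ref{mat}),
\[
-{\rm Re}\langle q_aQ_{[[A_a,A_b],A_b]}\rangle=\lambda_a\|[A_a,A_b]\|^2\le2\lambda_ah_{ab}.
\]
As $I_1$ is real, we obtain
\begin{equation}
I_1\le\sum_ak_a^2\lambda_a+2\sum_{a,b}k_ak_b\lambda_ah_{ab}.
\label{I1}
\end{equation}

\paragraph*{Second term.}
We have $L_j^\dagger=-\frac12\psi(me_j)+\frac i2\psi(ye_j)$. Equation~(\ref{alg}) then gives
\begin{equation}
\sum_jL_j^\dagger\,\psi(A_ae_j)={\rm const}-\tfrac i2Q_{[m,A_a]}-\tfrac12Q_{\{y,A_a\}} .
\end{equation}
The constant drops out because $\langle q_a\rangle=0$. Equations~(\ref{eig}) and (\ref{mat}) give
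\[
{\rm Im}\langle Q_{[m,A_a]}q_a\rangle=\tfrac14\|[m,A_a]\|^2\le\tfrac12g_a,\qquad
{\rm Re}\langle Q_{\{y,A_a\}}q_a\rangle=\lambda_a\Tr yp_a .
\]
The contribution of mode $a$ to $I_2$ is $k_a$ times the first quantity minus $k_a$ times the second. Therefore
\begin{equation}
I_2\le\sum_ak_a\Big(\tfrac12g_a-2\lambda_a-\lambda_a\sum_bx_bh_{ab}\Big).
\label{I2}
\end{equation}

\paragraph*{Third term.}
Here $\sum_jL_j^\dagger L_j=\frac14\sum_{j,k}\big(m^Tm+y^2+i\{m,y\}\big)_{jk}\psi_j\psi_k$. Taking the expectation and using Eq.~(\ref{Dm}),
\begin{equation}
I_3=\tfrac18\Tr\big(m^Tm+y^2-2y\,m^Tm\big)
=D+\frac12\sum_ax_a-\frac14\sum_ax_ag_a+\frac18\sum_{a,b}x_ax_bh_{ab}.
\label{I3}
\end{equation}

\paragraph*{Choice of the weights.}
Inserting Eqs.~(\ref{I1}), (\ref{I2}) and (\ref{I3}) into Eq.~(\ref{sos}), we find
\begin{equation}
0\le D+\sum_a\Big(k_a^2\lambda_a-2k_a\lambda_a+\frac{x_a}2\Big)
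+\frac14\sum_a(2k_a-x_a)\,g_a
+\sum_{a,b}h_{ab}\Big[k_a\lambda_a(2k_b-x_b)+\frac{x_ax_b}8\Big].
\label{all}
\end{equation}
We now choose
\begin{equation}
k_a=\sqrt{1-1/\lambda_a},\qquad x_a=\frac{4k_a}{1+k_a}.
\end{equation}
With $u_a=k_a\lambda_a=k_a/(1-k_a^2)$, this means
\[
x_a=4u_a(1-k_a),\qquad 2k_a-x_a=-2u_a(1-k_a)^2\le0 .
\]
Each term of the first sum in Eq.~(\ref{all}) is then $-\lambda_ak_a^2=-(\lambda_a-1)$. The second sum is nonpositive. In the third sum, the bracket equals $2u_au_b(1-k_b)(k_b-k_a)$. Since $h_{ab}$ is symmetric, the bracket may be replaced by its symmetric part, which is $-u_au_b(k_a-k_b)^2$. Hence
\begin{equation}
\sum_a(\lambda_a-1)+\sum_{a,b}h_{ab}\,u_au_b\,(k_a-k_b)^2\le D .
\end{equation}
The second sum is nonnegative, and Eq.~(\ref{main}) is proved.

The proof applies equally to the reduced state on any finite set of natural orbitals. The collective weight within that set is thus at most the sum of $n_\mu(1-n_\mu)$ over the same set. Taking increasing sets extends the result to continuous traps.

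\section{Saturating states and optimal constants}

We repeatedly use the following consequence of $V-1\le(V-1)_+$. For any orthonormal family of bilinears $X_r$, Hermitian or not,
\begin{equation}
\sum_r\big(V(X_r)-1\big)_+\le\sum_a(\lambda_a-1)_+=N\mathcal C_2 .
\label{var}
\end{equation}
The same holds with any other threshold in place of $1$. Note also that $V(X^\dagger)=V(X)$.

\paragraph*{Prescribed momentum distribution.}
Group the orbitals into couples $s$ of opposite spin and equal occupation $n_s$. This is always possible in a spin-balanced gas, and for a symmetric distribution we take the couples $(\ell\uparrow,-\ell\downarrow)$. Let $d_s$ annihilate both atoms of couple $s$. Then $D=2\sum_sn_s(1-n_s)$, which we assume to be positive. Consider the phase-averaged BCS state
\begin{equation}
\varrho_1=\int_0^{2\pi}\frac{d\chi}{2\pi}|\chi\rangle\langle\chi|,\qquad
|\chi\rangle=\prod_s\big(\sqrt{1-n_s}+e^{i\chi}\sqrt{n_s}\,d_s^\dagger\big)|0\rangle .
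\end{equation}
It commutes with both particle numbers and has the prescribed $\gamma$. The operator $B=\sum_s\sqrt{2n_s(1-n_s)/D}\;d_s$ has unit norm, and $|\langle\chi|B|\chi\rangle|^2=D/2$. In $\varrho_1$ its mean vanishes, so the Cauchy-Schwarz inequality gives $V(B)\ge D/2$. Applying Eq.~(\ref{var}) to $B$ and $B^\dagger$ yields $N\mathcal C_2\ge D-2$. Since $D$ can be arbitrarily large, the coefficient of $D$ in Eq.~(\ref{main}) is optimal.

Let $\varrho_0$ be the diagonal part of $\varrho_1$ in the occupation basis. The monomials $c_\mu c_\nu$, $c^\dagger_\mu c^\dagger_\nu$ and $c_\mu^\dagger c_\nu$, with $\mu\ne\nu$, all change the occupations in different ways. In $\varrho_0$ they are therefore eigenvectors of $V$. Their eigenvalues are at most $1/2$, because $\{X^\dagger,X\}$ is a projector for each of them. The remaining operators $n_\mu-\frac12$ form $2\times2$ blocks with eigenvalues $0$ and $2n_s(1-n_s)\le1/2$. Thus $\mathcal C_2=0$ in $\varrho_0$. Taking all $n_s\in\{0,1\}$ in the same argument, or leaving the orbitals unpaired, shows that $\lambda_a\le1/2$ in a Slater determinant.

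All mixtures of $\varrho_0$ and $\varrho_1$ have the same $\gamma$ and the same joint distribution of the occupations. By continuity, they realize every value of $N\mathcal C_2$ between $0$ and $D-2$.

\paragraph*{Eigenstates of the Hubbard ring.}
For even $N_s$ and $\tilde\Omega=0$, the state $(b_\pi^\dagger)^M|0\rangle$ is an eigenstate of Eq.~(\ref{H}) for every $U$ \cite{Yang89}. It has $\gamma=M/N_s$, so $D=2M(N_s-M)/N_s$. The operator $\sqrt{N_s}\,b_\pi$ lowers a pseudo-spin of length $N_s/2$, which gives
\begin{equation}
V(b_\pi)=\frac{M(N_s-M+1)+(M+1)(N_s-M)}{2N_s}=\frac{D+1}{2}.
\end{equation}
By Eq.~(\ref{var}), $N\mathcal C_2\ge D-1$.

Next, fill a set $W$ of $N$ momenta with up spins, for even $N$, and lower the total spin to $S^z=0$. The polarized state does not feel $U$, and $H$ is spin-rotation invariant, so this is an eigenstate for all $U$ and $\tilde\Omega$. It has $n_{\ell\alpha}=1/2$ on $W$, so $D=N/2$. For $X=N^{-1/2}\sum_{\ell\in W}c^\dagger_{\ell\downarrow}c_{\ell\uparrow}$ and $S=N/2$, we find $V(X)=S(S+1)/N=(D+1)/2$. Again $N\mathcal C_2\ge D-1$.

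\paragraph*{The threshold.}
Take two groups of $M$ couples each. Let $|j\rangle$ be the normalized state, symmetric within each group, with $M-j$ pairs in the first group and $j$ pairs in the second. Consider the state $\sum_{j=0}^{j_{\max}}a_j|j\rangle$ with $a_j\propto\xi^j$ and $0<\xi<1$. It has exactly $2M$ atoms. With $\bar j=\sum_jja_j^2$, we have $D=4\bar j(1-\bar j/M)$.

Each group is a pseudo-spin of length $M/2$. For $B=(2M)^{-1/2}\sum_sd_s$, the spin matrix elements give
\begin{equation}
V(B)=\sum_ja_j^2\Big(\frac12+j-\frac{j^2}M\Big)+\sum_ja_ja_{j+1}(j+1)\Big(1-\frac jM\Big).
\end{equation}
Let first $M\to\infty$ and then $j_{\max}\to\infty$. Then $\bar j\to\xi^2/(1-\xi^2)$, the last sum tends to $\xi/(1-\xi^2)$, and
\begin{equation}
V(B)-\frac D2\longrightarrow\frac12+\frac{\xi}{1+\xi}.
\end{equation}
The limit approaches $1$ as $\xi\to1$. For every $\theta<1$ there is therefore a finite system with
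\[
\sum_a(\lambda_a-\theta)_+\ge2\big(V(B)-\theta\big)>D .
\]

\section{Structure factors vs Yang's eigenvalues}

The operators $b_q$, $b_q^\dagger$, $\rho_q$ and $s_q^\kappa$ are Fourier transforms of orthonormal on-site operators, so they are orthonormal. By Eq.~(\ref{var}), the left side of Eq.~(\ref{sf}) is at most $N\mathcal C_2$, and hence at most $D$. Moreover $\Tr\gamma^2\ge\sum_{\ell,\alpha}n_{\ell\alpha}^2$, with equality in a translation-invariant state. This proves Eq.~(\ref{sf}).

The numbers $\Lambda_r$ are the eigenvalues of the form $\langle B^\dagger B\rangle$ on the pair operators $B=\sum_{\mu<\nu}\Phi_{\mu\nu}c_\nu c_\mu$, whose squared norm is $\sum_{\mu<\nu}|\Phi_{\mu\nu}|^2$. In suitable orbitals, a unit-norm $B$ takes the canonical form $B=\sum_s\phi_sc_{2s}c_{2s-1}$ with $\sum_s\phi_s^2=1$ \cite{Yang62}. Consequently
\begin{equation}
[B,B^\dagger]=\sum_s\phi_s^2(1-n_{2s-1}-n_{2s})\ge-1 .
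\end{equation}
Since $\langle B\rangle=0$, it follows that $V(B)\ge\langle B^\dagger B\rangle-\frac12$. Applying Eq.~(\ref{var}) to all eigenvectors $B_r$ and their adjoints gives $2\sum_r(\Lambda_r-\frac32)_+\le D$, which is Eq.~(\ref{yang}).

For comparison, Theorem 2 of Ref.~\cite{Chr24} states that $\|\gamma_2-(1-{\rm Ex})\gamma\otimes\gamma\|_{\rm HS}\le\sqrt{5ND}$ for $N$-particle states. Here ${\rm Ex}$ exchanges the two particles, and the nonzero eigenvalues of $\gamma_2$ are $2\Lambda_r$. The subtracted operator has norm at most $2$, which gives the bound quoted in the main text. That theorem also constrains small and negative eigenvalues of the connected part, which Eq.~(\ref{main}) does not.

\section{Read-out at finite expansion time}

Recovering correlators from expansion data is an established idea \cite{Duan,Gluza}. We give the short argument needed for this geometry. Let the indices $\mu,\nu$ run over the ring sites and the centre $C$, at positions $\mathbf r_\mu$. As in Ref.~\cite{Pecci}, we use $\Psi_\alpha=\sum_\mu w_\mu c_{\mu\alpha}$ with
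\begin{equation}
w_\mu(\mathbf r)=\frac{z}{\sqrt\pi\,\sigma}\,e^{-z(\mathbf r-\mathbf r_\mu)^2/2\sigma^2},\qquad z=\frac1{1+i\omega_0t},
\end{equation}
where $\sigma$ and $\omega_0$ are the width and frequency of a site.

Up to a nonzero constant, $w_\mu^*w_\nu$ is a common Gaussian multiplied by $\exp(\mathbf r\cdot\mathbf v_{\mu\nu}/\sigma^2)$, where
\begin{equation}
\mathbf v_{\mu\nu}=({\rm Re}\,z)(\mathbf r_\mu+\mathbf r_\nu)+i({\rm Im}\,z)(\mathbf r_\nu-\mathbf r_\mu).
\end{equation}
For $0<t<\infty$, neither ${\rm Re}\,z$ nor ${\rm Im}\,z$ vanishes. Distinct ordered pairs $(\mu,\nu)$ thus have distinct exponents, and the functions $w_\mu^*w_\nu$ are linearly independent. Inverting their Gram matrix gives filters $f_{\mu\nu}$ with $\int f_{\mu\nu}\,w^*_{\mu'}w_{\nu'}\,d^2r=\delta_{\mu\mu'}\delta_{\nu\nu'}$. Therefore
\begin{equation}
\int\! d^2r\,d^2r'\,f_{\mu\nu}(\mathbf r)f_{\mu'\nu'}(\mathbf r')\,G_{\alpha\beta}(\mathbf r,\mathbf r')
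=\langle c^\dagger_{\mu\alpha}c^\dagger_{\mu'\beta}c_{\nu'\beta}c_{\nu\alpha}\rangle .
\end{equation}
For $\alpha=\beta$ and $(\mu,\nu,\mu',\nu')=(C,j,i,C)$, the right side is $-\langle c^\dagger_{i\alpha}c_{j\alpha}\rangle$, because the centre is occupied. With all indices on the ring we obtain every spin-conserving two-body correlator. The other two-body correlators vanish by number conservation for each spin. Together these data determine $\gamma$ and $V$.

\section{Dislocations vs fringe power}

For an ideal gas with $M$ consecutive momenta occupied by each spin, the fringe amplitude at separation $d$ has modulus
\begin{equation}
|\gamma_0(d)|=\frac{|\sin(\pi Md/N_s)|}{N_s|\sin(\pi d/N_s)|}.
\end{equation}
Its $M-1$ zeros around the ring, spaced by $1/\nu=N_s/M$, are the dislocations. The total power is $\nu^{-1}\sum_d|\gamma_0(d)|^2=1$, with $-N_s/2<d\le N_s/2$. In this range $|\gamma_0(d)|\le1/(2|d|)$. For $d_p=\lceil p/\nu\rceil$, the power outside the window $|d|\le d_p$ is therefore at most
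\begin{equation}
\frac2\nu\sum_{d>d_p}\frac1{4d^2}\le\frac1{2\nu d_p}\le\frac1{2p}.
\end{equation}
Now take any state with $N=2M$, and restrict the sum in Eq.~(\ref{C1}) to separations in this window. If the restricted sum is $\eta$ times its ideal value, then $\mathcal C_1\ge\eta\,[1-1/(2p)]$. Equation~(\ref{comp}) then gives Eq.~(\ref{disl}).

Finally, let $N_s$ be even and $N_\uparrow=N_\downarrow=N_s/2$. The standard antiunitary particle-hole map $c_{j\alpha}\to(-1)^jc^\dagger_{j\alpha}$ preserves Eq.~(\ref{H}) in this sector, for every $U$ and $\tilde\Omega$. Every Gibbs state, and its zero-temperature limit, therefore satisfies
\begin{equation}
\langle c^\dagger_{i\alpha}c_{j\alpha}\rangle=-(-1)^{i+j}\langle c^\dagger_{i\alpha}c_{j\alpha}\rangle\qquad(i\ne j).
\end{equation}
The amplitude vanishes at $d=2,4,\dots,N_s-2$, which are the $N_\uparrow-1$ zeros of the ideal gas.

\end{document}
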